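\documentclass[a4paper,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\XNLP}{\textbf{XNLP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\hX}{\mathsf{X}}
\newcommand{\hY}{\mathsf{Y}}
\newcommand{\used}{{\times}}
\newcommand{\free}{{\circ}}
\newcommand{\act}{{\blacktriangleright}}
\newcommand{\pas}{{\vartriangleright}}
\newcommand{\hole}{{\vartriangleleft}}

\begin{document}

\title{How the bond dimension sets the cost of finding MPS ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the difficulty of finding a Matrix Product State (MPS)
ground state in terms of its bond dimension $D$ and the local dimension
$d$. We construct frustration free chains of length $L$, with a polynomial
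gap and exact MPS ground states, which encode nondeterministic
computations with $\Theta(dD^2\log L)$ bits of memory. The same amount of
memory suffices to solve the problem. It is therefore complete for the
parameterized class \XNLP, and the exponent of the known running time
$L^{O(dD^2)}$ is optimal up to a constant factor if and only if
satisfiability of layered formulas takes time exponential in their width.
At fixed $d\ge26$, hardness thus sets in as soon as $D$ is unbounded,
whereas earlier \NP-hardness results needed $D$ to be a power of $L$.
Under randomized reductions, it persists for unique ground states, and for
growing $d$ even for unique product ground states.
\end{abstract}

\maketitle

Much of our quantitative knowledge of quantum spin chains comes from the
Density Matrix Renormalization Group (DMRG)~\cite{white,schollwoeck},
which minimizes the energy over Matrix Product States (MPS). The size of
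an MPS is set by its bond dimension $D$: for $L$ spins with $d$ levels
each, it has about $LdD^2$ parameters instead of $d^L$. A short
description need not be easy to find, however, and one would like to know
what it costs to compute a ground state which is promised to have one.

For a constant spectral gap, ground states are close to
MPS~\cite{hastings} and can be computed in polynomial
time~\cite{lvv,alvv}. This changes when the gap is $1/\poly(L)$. After
Eisert had identified a hard subproblem of MPS optimization~\cite{eisert},
Schuch, Cirac, and Verstraete~\cite{scv} showed that finding MPS ground
states with $D=\poly(L)$ is \NP-hard for such chains. For frustration free
chains with a unique ground state, they showed it to be as hard as
factoring. Aharonov \emph{et al.}~\cite{abbs} used randomized reductions
to obtain hard chains with a polynomial gap and a unique ground state, but
without a promise on $D$. In the other direction, Schuch and
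Cirac~\cite{sc} and Aharonov, Arad, and Irani~\cite{aai} gave dynamic
programming algorithms which find the best MPS, up to an energy error
$1/\poly(L)$, in time $L^{O(dD^2)}$. These bounds are far apart.
\NP-hardness at $D=\poly(L)$ is compatible with a running time such as
$2^D\poly(L)$, in which the power of $L$ does not depend on $D$ at all.

In this paper, we close this gap. We show that finding the ground state of
a frustration free chain with a polynomial gap, given that it is an MPS of
bond dimension $D$, is equivalent to simulating a nondeterministic
computation with $\poly(L)$ steps and $\Theta(dD^2\log L)$ bits of memory.
This holds for all $d\ge26$ and $D\ge1$, and for $D=1$ already from $d=12$
on. The equivalence uses no complexity assumption. It implies that the
exponent $dD^2$ of Refs.~\cite{sc,aai} can be lowered to $o(dD^2)$ only if
dynamic programming can be beaten for all computations with bounded
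memory. It also implies, under a standard assumption of parameterized
complexity, that no polynomial-time algorithm exists for any unbounded
$D(L)$, however slowly it grows.

The reason is that a single MPS tensor has of order $dD^2$ continuous
parameters, and a Hamiltonian with a polynomial gap can resolve
$\Theta(\log L)$ bits in each of them. We will use all of this capacity by
storing integers in the phases of a small quantum register. A first
construction copies the register from site to site and has product ground
states. A second one moves it along the chain, which allows the local
dimension to stay fixed.

We first fix the problem. An MPS with open boundaries is a state
\[
\ket\psi=\sum_{i_1,\dots,i_L}A^{[1]}_{i_1}\cdots A^{[L]}_{i_L}
\ket{i_1,\dots,i_L}
\]
with matrices of size at most $D\times D$, the first being rows and the
last columns. A state has this form if and only if its Schmidt rank is at
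most $D$ across every cut~\cite{vidal}. Our Hamiltonians are sums of
nearest neighbor projectors, boundedly many per bond, whose entries are
complex rationals with $O(\log L)$ bits. In the \emph{decision problem},
$H$ is promised to be of one of two kinds. A ``yes'' instance has a
zero-energy state which is an MPS of bond dimension $D$, and no eigenvalue
in $(0,L^{-7})$. A ``no'' instance has $H\ge L^{-7}$. In the \emph{search
problem}, we are given a ``yes'' instance with a unique ground state, and
have to output an MPS, of any bond dimension, whose fidelity with it is at
least $2/3$.

Computations with bounded memory are captured by \emph{layered formulas}.
Such a formula of width $M$ and depth $T$ has disjoint groups of Boolean
variables $X_1,\dots,X_{T+1}$ and groups of clauses $C_1,\dots,C_T$. Each
$C_t$ has at most $M$ clauses, made of three literals from $X_t\cup
X_{t+1}$, and every variable occurs in some clause. For $T=1$ this is
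\textsc{3-sat}. A nondeterministic machine can decide satisfiability while
remembering only two groups at a time. Conversely, a nondeterministic
machine with input length $n$, memory $S\ge\log n$, and $\tau$ steps is
described by a layered formula of width $O(S)$ and depth $\poly(n,\tau)$.
This is the Cook--Levin tableau: $C_t$ states that one memory content
follows from the previous one, while the input is offered cyclically, one
symbol per layer.

The class \XNLP~\cite{est,bgns} consists of the problems with a parameter
$k$ which can be solved nondeterministically in time $f(k)\poly(n)$ and
memory $f(k)\log n$, for a computable $f$. A problem which is hard for
\XNLP\ is hard for every level $\mathbf W[t]$ of the parameterized
hierarchy~\cite{bgns}. In particular, it has no algorithm with running
time $f(k)\poly(n)$ unless finding a clique of size $k$ has one, that is,
unless $\mathbf W[1]=\textbf{FPT}$.

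For a finer comparison, let $\sigma$ be the infimum of all $s$ such that
satisfiability of layered formulas can be decided in time $O(2^{sM}T^c)$
for some $c=c(s)$. Dynamic programming gives $\sigma<\infty$. The
statement $\sigma>0$ is the bounded-width analog of the Exponential Time
Hypothesis (see~\cite{iy,lampis} for hypotheses of this type). It follows
from that hypothesis~\cite{ipz}, but is a weaker assumption. The
distinction matters, since a refutation of the latter has recently been
claimed (see the remark in~\cite{drw}), and we will not rely on it.

Let us begin with the easy direction, which is a nondeterministic reading
of the algorithm of Ref.~\cite{sc}. Every normalized MPS can be brought to
the gauge $\sum_iA_i^{[j]}A_i^{[j]\dagger}=\openone$, and all tensors in
this gauge define a normalized state. The energy of the bond $(j,j+1)$ is
then a function of $A^{[j]}$, $A^{[j+1]}$, and the density matrix
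$\rho_j$, where $\rho_1=1$ and
$\rho_{j+1}=\sum_iA_i^{[j]\dagger}\rho_jA_i^{[j]}$. The machine guesses
the tensors one by one to a precision $\epsilon$, checks the gauge
condition up to $\poly(d,D)\epsilon$, updates $\rho_j$, and adds up the
energy. By the polar decomposition, a tensor which passes the check is
within $\poly(d,D)\epsilon$ of one which is exactly in the gauge. The
exact update is a quantum channel and does not increase the trace norm, so
the errors only add up. Hence some $\epsilon=1/\poly(L,d,D)$ yields the
energy to within $L^{-7}/10$.

The machine accepts if it obtains less than $L^{-7}/5$. It thus accepts
exactly the ``yes'' instances, and the guesses of any accepting run
describe a state of energy below $0.3L^{-7}$, which solves the search
problem. For $L\ge dD$, it takes $\poly(L)$ steps, with a degree
independent of $d$ and $D$, and uses
\begin{equation}
\label{upper}
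S=O(dD^2\log L)
\end{equation}
bits of memory.

For the converse, we first translate layered formulas into \emph{counter
programs}. A counter program has $m$ integer counters $y_1,\dots,y_m$,
initially zero, Boolean inputs $x_1,\dots,x_N$, and $R$ instructions.
Instruction $t$ has access to the single input $x_{v(t)}$, where $v$ is
nondecreasing and takes all values $1,\dots,N$. It either adds $\pm1$ or
$\pm x_{v(t)}$ to one counter, tests whether one counter is zero, or is
idle. An input $x$ is accepted if all tests succeed. Note that always
$|y_k|\le R$.

The translation packs clauses into digits, as in reductions to subset sum
and to integer programs with few constraints~\cite{karp,fomin,knop}. Give
each clause $c\in C_t$, with literals
$\lambda_1,\lambda_2,\lambda_3\in\{0,1\}$, two new variables $s_c,s_c'$,
which we add to $X_t$. There are then $N\le5MT$ variables. Define
\[
\delta_c=\lambda_1+\lambda_2+\lambda_3-1-s_c-2s'_c\in[-4,2]\ .
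\]
If the clause is satisfied, exactly one choice of $s_c,s_c'$ gives
$\delta_c=0$, and otherwise none does. The coefficients of the affine
function $\delta_c$ have absolute values which sum to at most $8$.

Let $m\ge3$. Set one counter aside for later, and form two banks of
$\mu=\lfloor(m-1)/2\rfloor\ge m/4$ counters, to be used for odd and even
$t$, respectively. Distribute the clauses of $C_t$ over its bank, at most
$g=\lceil M/\mu\rceil$ per counter. A counter with the clauses
$c_0,c_1,\dots$ is to compute $\sum_i5^i\delta_{c_i}$. This sum vanishes
only if all its terms do, since the first nonzero $\delta_{c_i}$ is not
divisible by $5$. The program visits the variables group by group. For
each variable, it has one idle instruction and then adds the contributions
of that variable to these sums in unit steps. After $X_{t+1}$, it adds the
constant terms belonging to $C_t$ and tests all counters of that bank. If
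the tests succeed, the bank is zero again and ready for $C_{t+2}$, none of
whose variables has been visited yet. The accepted inputs thus correspond
one-to-one to the satisfying assignments, and
\begin{equation}
\label{length}
R=O(Tm\,5^{\lceil M/\mu\rceil})\ .
\end{equation}
By adding idle instructions, we assume $R\ge\max\{m,175\}$.

We now store the counters in phases, an idea familiar from quantum finite
automata~\cite{af}. Take a register consisting of an $m$-dimensional
\emph{address} and a \emph{value} qubit, and let
\begin{equation}
\label{phases}
\ket{\psi_y}=\frac1{\sqrt{2m}}\sum_{k=1}^m\ket k
\big(\ket0+\omega^{y_k}\ket1\big)\ ,\quad
\omega=\frac{2R+i}{2R-i}\ .
\end{equation}
Adding an integer $a$ to $y_k$ amounts to the unitary which multiplies
$\ket k\ket1$ by $\omega^a$. Testing $y_k$ amounts to the projector
$P_k=\ket k\bra k\otimes\ket-\bra-$, with $\ket-=(\ket0-\ket1)/\sqrt2$.
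Indeed, $\|P_k\psi_y\|^2=|\omega^{y_k}-1|^2/4m$ vanishes for $y_k=0$.
Since $0<\arg\omega\le1/R$, every other value $|y_k|\le R$ gives
$|\omega^{y_k}-1|^2\ge|\omega-1|^2=4/(4R^2+1)$, and so
\begin{equation}
\label{eta}
\|P_k\psi_y\|^2\ge\eta:=\frac1{5R^3}\qquad\text{for }y_k\ne0\ .
\end{equation}
We will use this as follows. Let $\Pi$ project onto the initial state
$\ket{\psi_0}$, and let $P$ be any projector with $\|P\psi_0\|^2\ge\eta$.
For every vector $\phi$, which may include other systems, we have
$\eta\|\Pi\phi\|^2\le\|P\Pi\phi\|^2\le2\|P\phi\|^2+2\|(1-\Pi)\phi\|^2$.
Therefore,
\begin{equation}
\label{detect}
\eta\|\phi\|^2\le2\|P\phi\|^2+3\|(1-\Pi)\phi\|^2\ .
\end{equation}

Both of our chains hold the input in the same way. Each site $j$ carries a
bit $z_j$ and is assigned to one input, in nondecreasing order, with every
input getting at least one site. We penalize $z_j\ne z_{j+1}$ whenever the
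two sites belong to the same input. All other terms will be positive and
conserve each $z_j$. Sectors which incur one of these penalties thus have
energy at least $1$. The remaining ones are labeled by the inputs $x$ and
can be analyzed one at a time. If $d$ is larger than a construction
requires, we penalize the spare levels and let all other terms vanish on
them.

Consider first product states. Take $L=R+1$ sites, each holding its bit
and a full copy of the register, which needs $4m$ levels. Site $t\le R$ is
assigned to $x_{v(t)}$, and the last site to $x_N$. Let $G_t$ be the
unitary of instruction $t$, controlled by $z_t$, with $G_t=\openone$ for
tests and idle instructions. We let it act on the register at site $t+1$,
and put
\begin{equation}
\label{ferro}
H=(1-\Pi)_1+\sum_{t=1}^RG_tQ_tG_t^\dagger
+\sum_{\text{tests }t}(P_{k(t)})_t\ ,
\end{equation}
to which the penalties on the bits are added. Here, $k(t)$ is the counter
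being tested, and $Q_t=(1-\textsc{swap}_{t,t+1})/2$ projects onto the
antisymmetric states of two neighboring registers. As is common in quantum
satisfiability~\cite{bravyi,agr}, this projector serves to force two
states to be equal.

Fix $x$ and rotate site $t$ by $F_t^\dagger$, where $F_t=G_{t-1}\cdots
G_1$. Since $Q_t$ commutes with $F_t\otimes F_t$, the bond terms become
$Q_t$, and the tests become $F_t^\dagger P_{k(t)}F_t$. Let $\Psi$ be a
normalized state of energy $E$ in this frame. Swapping two neighbors gives
$\|(1-\Pi)_{t+1}\Psi\|\le\|(1-\Pi)_t\Psi\|+2\|Q_t\Psi\|$. Iterating this
and using the Cauchy--Schwarz inequality, we get
\[
\|(1-\Pi)_t\Psi\|^2\le4LE\qquad\text{for all }t\ .
\]
If $x$ is accepted, $\ket{\psi_0}^{\otimes L}$ has zero energy. Any $\Psi$
orthogonal to it satisfies $1\le\sum_t\|(1-\Pi)_t\Psi\|^2\le4L^2E$. If $x$
is rejected, we apply (\ref{eta}) and (\ref{detect}) at the site of a
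failing test and find $\eta\le2E+12LE$, so that $E\ge1/(70L^4)$. The
zero-energy space thus has a basis of product states, one for each
accepted input, and all other eigenvalues exceed $L^{-7}$. This
construction provides $m=\lfloor d/4\rfloor$ counters at $D=1$.

To make use of a larger $D$, we spread a single register over several
sites. It consists of $\ell=2p+1$ \emph{cells} of $r$ qubits each, with
$p\ge2$ and $r\ge1$. We use all qubits of the central cell, but only one
qubit of each other cell, and keep the rest in $\ket0$. The $w=2p+r$
qubits in use hold the address, the value qubit, and a \emph{flag}
initialized to $\ket0$. Thus $m=2^{w-2}$, and the initial state, whose
projector we again call $\Pi$, is a product state over the cells. The
point of this layout is that any state of the qubits in use has Schmidt
rank at most
\begin{equation}
\label{rank}
2^{\min\{n,\ell-n\}}
\end{equation}
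between the first $n$ cells and the others, because one of the two parts
does not contain the central cell.

An instruction on counter $k$ is carried out in four stages. We flip the
flag if the address is $k$, and swap it next to the value qubit. We then
multiply the state $\ket{11}$ of these two qubits by the required phase,
or, for a test, evaluate the projector $\ket1\bra1\otimes\ket-\bra-$ on
them. Finally, we undo the first two stages. A \textsc{not} with $w-2$
controls is a product of $O(w)$ Toffoli gates if one further qubit in an
arbitrary state can be borrowed, and we borrow the value qubit. Each
Toffoli gate is a product of five two-qubit gates with complex rational
entries~\cite{barenco}. Including swaps, an instruction thus becomes
$O(w^2)$ \emph{operations}, each of which is a gate or a test on two
adjacent cells. An idle instruction becomes one identity gate.

We embed these operations in a chain by means of a history
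state~\cite{kitaev}. As in the construction of Aharonov \emph{et
al.}~\cite{agik}, on which Ref.~\cite{scv} is also based, a head moves the
register from block to block, and some faulty configurations are penalized
only through the configurations they evolve into. Since we need to count
how often the head crosses each bond, we give the rules in full. The sites
$1,\dots,B\ell$ form $B$ blocks of length $\ell$, and there is one
additional site at either end. The first block serves to check the initial
state. Each further block hosts one operation, on the bond which
corresponds to its two cells, and all other bonds host the identity. The
sites of a block are assigned to the input of its instruction, and the
remaining sites at the left and right ends to $x_1$ and $x_N$. Thus $\ell
R\le L=O(w^3R)$.

Besides its bit, each site carries one of nine symbols. Four of them come
with a cell: $\ca$ and $\cb$ mark cells to the left and to the right of
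the head, while $\act$ and $\pas$ mark a cell holding the \emph{active} or
\emph{passive} head. The other five carry no data: $\used$ and $\free$ are
blanks to the left and to the right of the register, $\hole$ is the head
on its way back, and $\hX$ and $\hY$ are the head when turning around. The
local dimension is therefore $2(4\cdot2^r+5)=8\cdot2^r+10$. With $h$
standing for $\act$ or $\pas$, the rules on a bond $(j,j+1)$ are
\begin{equation}
\label{rules}
\begin{array}{l@{\qquad}l}
1.\ \ h\,\cb\to\ca\,h & 4.\ \ \ca\,\hole\to\hole\,\cb\\
2.\ \ h\,\free\to\ca\,\hX & 5.\ \ \used\,\hole\to\used\,\hY\\
3.\ \ \hX\,\free\to\hole\,\free & 6.\ \ \hY\,\cb\to\used\,h\ .
\end{array}
\end{equation}
Rule 1 holds for both heads. The active one applies the gate hosted by the
bond, if there is one, controlled by $z_j$. In all other cases, the
content of the cells is carried along unchanged. In rule 2, $h$ is active
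if $j$ ends a block and passive otherwise. In rule 6, $h$ is active if
$j+1$ begins a block and passive otherwise. We omit rule 6 on the first
bond of the chain and rule 2 on the last.

Start from the configuration $\used\,\act\,\cb^{\ell-1}\free\cdots\free$.
In one \emph{round} of $2\ell+3$ steps, the head runs to the right end of
the register, turns, shifts the cells by one site on its way back, and
turns again. It is active precisely in those rounds in which the register
fills a block. The operations are thus executed once each and in order,
and the evolution stops when the active head reaches the end of the last
block. We call the resulting $\mathcal T\le3\ell L$ configurations
\emph{legal}. In each of them, the head and its neighbors allow for at
most one rule forward and one backward. Hence no rule connects a legal
configuration to any other kind.

Call a configuration \emph{good} if it meets the following conditions, and
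\emph{bad} otherwise. (i)~It consists of one or more $\used$, any number
of $\ca$, one of the five heads, any number of $\cb$, and one or more
$\free$, in this order. (ii)~$\hX$ stands between $\ca$ and $\free$, and
$\hY$ between $\used$ and $\cb$. (iii)~A head $h$ which follows $\used$ is
active if and only if it is on the first site of a block. A head $h$ which
precedes $\free$ is active if and only if it is on the last site of a
block. An active head on the last site of a block does not precede $\cb$.
These conditions only involve neighboring symbols and the two end sites.
All legal configurations are good, and there are $K\le5L^3$ good
configurations in total.

Apart from the penalties on the bits, the Hamiltonian has four kinds of
terms. First, we penalize each violation of (i)--(iii). Second, each rule
$u\to u'$ with unitary $U$ contributes the projector
\[
\tfrac12\big(\ket u\bra u+\ket{u'}\bra{u'}
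-\ket{u'}\bra u\otimes U-\ket u\bra{u'}\otimes U^\dagger\big)\ .
\]
Third, on each site $k=1,\dots,\ell$, we apply $1-\Pi_k$ to the cell if
the symbol is $\act$, where $\Pi_k$ projects onto the initial state of the
$k$th cell. Fourth, on a bond which hosts a test, we apply its projector
if the symbols are $\act\,\cb$. Fix $x$, and write a normalized state of
energy $E$ as $\sum_c\ket c\ket{\phi_c}$, where $c$ runs over the
configurations and $\phi_c$ describes the cells. The rules then contribute
$\frac12\sum_{c\to c'}\|\phi_{c'}-U\phi_c\|^2$ to $E$. The legal
configurations span an invariant subspace, so we can treat this subspace
and its complement separately.

For the complement, we claim that the rules connect every good
configuration which is not legal to a bad one. Suppose that all
configurations connected to a given one are good, and run the rules
backward. By (i)--(iii), this is always possible unless an active head
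stands on site $1$. The process ends, since the head moves in one
direction between turns, and each reversal of rule 6 removes a $\used$. We
thus arrive at $\used\,\act\,\cb^{n-1}\free\cdots\free$ for some $n\ge1$.
Moving forward by rule 1 violates (iii) at site $n$ if $n<\ell$, and at
site $\ell$ if $n>\ell$. Hence $n=\ell$ and the given configuration is
legal, which proves the claim.

For a state in the complement, the bad configurations have total weight at
most $E$. Each good $c$ is at most $K$ steps away from a bad one, so that
$\|\phi_c\|\le\sqrt E+\sqrt{2KE}$ and $\|\phi_c\|^2\le6KE$. Summing over
all configurations gives $1\le7K^2E$, that is, $E\ge1/(175L^6)$.

On the legal subspace, number the configurations by $t=1,\dots,\mathcal T$
and undo in each $\phi_t$ the gates applied so far. The rules now
contribute $\frac12\sum_t\|\phi_{t+1}-\phi_t\|^2$, and thus
$\|\phi_t-\phi_{t'}\|^2\le2\mathcal TE$ for all $t,t'$. The check of the
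initial state contributes $\sum_{k=1}^\ell\|(1-\Pi_k)\phi_k\|^2$. Using
$1-\Pi\le\sum_k(1-\Pi_k)$, we obtain for every $t$
\begin{equation}
\label{init}
\|(1-\Pi)\phi_t\|^2\le2E+4\ell\mathcal TE\le6\ell\mathcal TE\ .
\end{equation}
If $x$ is accepted, the history state, in which all $\phi_t$ equal the
initial state up to normalization, has zero energy. The vector all of
whose components are $\Pi\phi_1$ is a multiple of it. Any state orthogonal
to the history state therefore satisfies
\[
1\le\sum_t\|\phi_t-\Pi\phi_1\|^2\le16\ell\mathcal T^2E\ ,
\]
so that $E\ge1/(144L^5)$. If $x$ is rejected, a failing test contributes
$\|P\phi_t\|^2$ at some time $t$, with a projector $P$ to which
(\ref{detect}) applies. Together with (\ref{init}), this gives
$\eta\|\phi_t\|^2\le20\ell\mathcal TE$. It follows that
$\|\phi_{t'}\|^2\le44\ell\mathcal TE/\eta$ for all $t'$, and summing over
$t'$ yields $E\ge\eta/(44\ell\mathcal T^2)\ge1/(1980L^5)$. Since
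$L\ge175$, all of these bounds are at least $L^{-7}$. The zero-energy
space is again spanned by one state per accepted input.

It remains to bound the bond dimension of these history states. Counting
their $\mathcal T$ terms would only give $D=\poly(L)$, but most of the
terms can be combined. Fix a bond $(j,j+1)$, and cut the history into
intervals at those steps which use this bond. Within an interval, the head
cannot change sides, so all steps act on the same side of the cut. The sum
of the states in the interval is therefore obtained from the first of them
by an operator on that side, and its Schmidt rank is no larger. Symbols
and bits are in a definite state at any time, so this rank is bounded by
(\ref{rank}), where $n$ is the number of cells to the left of the cut.

As the register passes, the bond is used by the rules
\[
3;\quad 2,4;\quad 1,4;\quad\dots;\quad 1,4;\quad 1,4,6;\quad 5\ ,
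\]
where semicolons separate the rounds. Near the ends of the chain, only a
contiguous part of this sequence occurs. The number $n$ changes only under
rule 4, which lowers it by one. Each value of $n$ thus belongs to at most
three intervals, and the Schmidt rank of the history state is at most
\begin{equation}
\label{bond}
3\sum_{n=0}^{\ell}2^{\min\{n,\ell-n\}}<12\cdot2^p\ .
\end{equation}
This depends neither on the length of the computation nor on $r$.

We can now choose the parameters. For $d\ge26$ and $D\ge48$, take the
largest $r$ and $p$ with $8\cdot2^r+10\le d$ and $12\cdot2^p\le D$. Then
$2^r>d/26$ and $2^p>D/24$, so that $m=2^{2p+r-2}=\Theta(dD^2)$. For $D<48$
and $d\ge12$, the chain (\ref{ferro}) has $m=\Theta(dD^2)$ as well. By
(\ref{length}), we have thus mapped any layered formula to a chain of
length
\begin{equation}
\label{lower}
L\le\poly(M,T,d,D)\;2^{O(M/dD^2)}\ ,
\end{equation}
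where all implied constants are absolute, and the map takes polynomial
time in $L$ and $d$. The chain is a ``yes'' instance if the formula is
satisfiable, and a ``no'' instance otherwise. Its zero-energy space has a
basis of MPS of bond dimension $D$, one for each satisfying assignment.

The counter we have set aside allows us to make the ground state unique.
Draw weights $u_1,\dots,u_N$ independently and uniformly from
$\{1,\dots,2N\}$. By the isolation lemma~\cite{mvv}, any nonempty set of
inputs has a unique member minimizing $\sum_iu_ix_i$ with probability at
least $1/2$ (see~\cite{wigderson} for its use with bounded memory). We let
the spare counter accumulate this sum, subtract a number $u$ at the end,
and test it. This adds $O(N^2)$ instructions and leaves (\ref{lower})
intact. If the formula is satisfiable, then with probability at least
$1/2$, one of the values $u=0,\dots,2N^2$ gives a frustration free chain
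with a unique ground state. The bits $z_j$ are definite in this state, so
we recover $x$ by rounding their expectation values in any MPS of fidelity
at least $2/3$. Given an algorithm for the search problem, we run it with
a time limit for each $u$, and check whether the resulting $x$ satisfies
the formula. Up to a randomized reduction with polynomial overhead, the
search problem is therefore as hard as the layered formula.

Equations (\ref{upper}) and (\ref{lower}) have several consequences.
First, a computation with memory $f(k)\log n$ gives a formula of width
$O(f(k)\log n)$. Choosing $dD^2\ge f(k)$ then yields $L\le f'(k)\poly(n)$
for a computable $f'$. The decision problem is thus \XNLP-complete with
parameter $D$, for any fixed $d\ge26$, and also with parameter $d$, for
$D=1$. The search problem is \XNLP-hard under randomized reductions. Now
let $D(L)$ be any computable, nondecreasing, and unbounded function. By
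appending idle instructions, a polynomial-time algorithm which decides the
instances of bond dimension $D(L)$ could be used for every $D$, and would
take time $f(D)\poly(L)$. Unless $\mathbf W[1]=\textbf{FPT}$, polynomial
time is therefore possible precisely for bounded $D$.

Second, we can determine the exponent. For fixed $d\ge26$ and $D\ge1$, let
$\kappa(d,D)$ be the infimum of all $c$ such that the decision problem can
be solved in time $O(L^c)$. There are absolute constants $c_1,c_2>0$ with
\begin{equation}
\label{exponent}
c_1\,\sigma\,dD^2\le\kappa(d,D)\le\big(c_2\,\sigma+o(1)\big)\,dD^2\ ,
\end{equation}
where $o(1)$ tends to zero as $dD^2\to\infty$. For the lower bound, take
an algorithm with exponent $c$. As it has to read its input, $c\ge1$, and
the reduction changes $c$ by at most a constant factor. By (\ref{lower}),
layered formulas can then be decided in time $2^{O(cM/dD^2)}\poly(M,T)$,
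so that $\sigma=O(c/dD^2)$. For the upper bound, (\ref{upper}) turns the
chain into a formula with $M=O(dD^2\log L)$ and $T=\poly(L)$. For any
$s>\sigma$, it can be decided in time $L^{O(sdD^2)+O(c(s)+1)}$, and the
second term in the exponent does not depend on $d$ or $D$.

The same bounds hold for the search problem if $\kappa$ and $\sigma$ both
refer to randomized algorithms. The lower bound then uses the isolation
step, and the upper bound finds an accepting run by fixing the variables
of the formula one at a time. Thus, the exponent $\Theta(dD^2)$ of
Refs.~\cite{sc,aai} is optimal if and only if $\sigma>0$, even for
frustration free chains with a polynomial gap whose unique ground state is
exactly an MPS. For $D=1$, the same applies to the exponent $\Theta(d)$ of
the mean field algorithm of Ref.~\cite{sc}.

Third, take $T=1$ and $m>2M$, so that $L=\poly(M)$. The search problem is
then \NP-hard under randomized reductions, either with $d=26$ and
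$D=O(\sqrt M)$, or with $D=1$ and $d=O(M)$. The instances of
Ref.~\cite{scv} which are both frustration free and nondegenerate encode
factoring, which a quantum computer can do efficiently. Ours remain hard
for quantum computers unless $\NP\subseteq\textbf{BQP}$.

These conclusions are robust. Appending decoupled sites raises the gap to
$L^{-\epsilon}$ for any fixed $\epsilon>0$, and only changes $c_1$. Nor is
it essential that $\omega$ depends on the instance. The number
$\omega=(3+4i)/5$ is algebraic and not a root of unity, so Baker's
theorem~\cite{baker} provides a constant $C$ with
$|\omega^y-1|\ge(2|y|)^{-C}$ for all integers $y\ne0$. With this choice,
$\eta$ and the gap remain inverse polynomial, and for fixed $d$, all local
terms come from a finite list which is independent of $L$ and $D$.

Finally, the accuracy cannot be improved cheaply either. Take $T=1$, pack
all $M$ clauses into a single counter, and merge all additions of the same
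input into one phase $\omega^a$, specified by its exponent. Then
(\ref{ferro}) is a chain of $O(M)$ four-level systems, and our analysis
applies with $\eta=2^{-O(M)}$. It is thus \NP-hard to tell whether this
chain has a product state of zero energy or a ground state energy of at
least $2^{-O(M)}$. We have not tried to minimize the local dimension
elsewhere. Our value $26$ exceeds the $12$ of Ref.~\cite{scv}, and unlike
that work, we make no statement about the entanglement of excited states.
It would be interesting to know the smallest $d$ for which the exponent
still grows as $D^2$.

\end{document}
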